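# A short proof of the Li–Scheutzow theorem on lack of strong completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Scheutzow constructed a driftless stochastic differential equation in the plane, with bounded smooth coefficients, whose flow explodes almost surely. Their proof rests on a joint homogenization theorem for infinitely many solutions. We give a short proof that uses one Girsanov transformation and one explicit submartingale instead. It covers their Itô example and their Stratonovich example at the same time.

## 1. Introduction

Let $W$ be a standard Brownian motion in $\mathbb R^d$, and let $\sigma:\mathbb R^2\to\mathbb R^d$ be bounded and smooth ($C^\infty$). Consider the planar Itô equation

$$
dX_t=\sigma(X_t,Y_t)\cdot dW_t,\qquad dY_t=0. \tag{1}
$$

Like every equation with locally Lipschitz coefficients, (1) has a *maximal flow* $(\phi,\tau)$ [5, Theorem 4.7.1]. For each initial point $z$, the process $(\phi_t(z))_{t<\tau(z)}$ is the solution up to its explosion time $\tau(z)$. Almost surely, $\phi$ is jointly continuous on $\{(t,z):t<\tau(z)\}$.

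Since $\sigma$ is bounded, (1) is *complete*: for each $z$, almost surely $\tau(z)=\infty$. It is called *strongly complete* if, almost surely, $\tau(z)=\infty$ for all $z$ simultaneously.

**Theorem.** *Let $d\ge1$, and let $\gamma:[0,1]\to\mathbb R^d\setminus\{0\}$ be smooth and non-constant. There is a smooth $\sigma:\mathbb R^2\to\mathbb R^d$, with values in $\gamma([0,1])$, such that almost surely*

$$
\tau(0,y)<\infty\quad\text{for some }y\in[0,1].
$$

*In particular, (1) is complete but not strongly complete.*

The two results of Li and Scheutzow [7, Examples 2.9 and 2.10] are the following special cases.

* Take $d=1$ and $\gamma(s)=(1+s)/2$. The equation has one Brownian motion, no drift, and a smooth coefficient with $\frac12\le\sigma\le1$.
* Take $d=2$ and $\gamma(s)=\big(\cos\frac{\pi(1+s)}6,\ \sin\frac{\pi(1+s)}6\big)$. Then $|\sigma|\equiv1$, so the Itô–Stratonovich correction $\frac14\partial_x|\sigma|^2$ vanishes. The conclusion therefore also holds for the Stratonovich equation.

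### Previous work

Elworthy [3] gave the first complete equation that is not strongly complete. Its coefficients grow quadratically. Leimbach and Scheutzow [6], and recently Chemnitz, Engel and Scheutzow [2], gave examples with additive noise and superlinear drift. Li and Ying [8] survey the subject and prove sufficient conditions for strong completeness.

For bounded smooth coefficients, the only proof I know is the original one [7]. It sets $\sigma(x,y)=H(kx)$, where $H$ is periodic and the frequency $k$ depends on $y$ and on the unit interval containing $x$. The difficulty is to show that, among many frequencies, one carries the solution across a unit interval very quickly. In [7] this takes four stages.

1. A sequence of solutions with widely separated frequencies is shown to converge jointly to correlated Brownian motions. This uses a martingale limit theorem, ergodicity on the circle and a two-scale estimate (Lemmas 2.4 and 2.5).
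2. Birkhoff's theorem shows that one of the limit processes advances quickly without retreating much (Lemma 2.6).
3. A counting lemma and an occupation-time estimate show that many solutions get a definite distance into the interval at a common time (Lemma 2.7 and Corollary 2.8).
4. A five-step argument combines these facts with order preservation of the flow (Example 2.9).

### What is new

The existence result, the nested-strip shape of the coefficient and the concluding Borel–Cantelli argument are due to Li and Scheutzow. The contribution here is a direct proof of fast crossing, in Section 2, which replaces all four stages above.

The idea is to add to $W$ a bounded drift that oscillates in step with the $k$-th coefficient. This drift pushes the $k$-th solution strongly to the right. Its time integral, however, is $O(1/k)$, so in the limit no fixed functional of $W$ can detect it. The infimum of all the crossing times is such a functional, and so it must be zero already.

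The argument treats one solution at a time. It needs no limit law for the solutions, no ergodic theorem, no separation of frequencies and no comparison theorem. It uses no result of [7], only textbook stochastic calculus [4], chiefly Itô's formula and Girsanov's theorem for a bounded drift.

Some ingredients have classical relatives. Identity (3) below is the corrector trick of periodic homogenization [1], arranged so that the corrector is $H$ itself. The density argument after it is the usual one for mixing in Rényi's sense [9]. That small, fast perturbations of the noise can create a drift is familiar from Wong–Zakai approximation [10].

## 2. The crossing lemma

Let $H:\mathbb R\to\mathbb R^d\setminus\{0\}$ be smooth, non-constant and $1$-periodic, with all derivatives vanishing at $0$.

**Lemma.** *Let $0<a\le b$. For each $k=1,2,\dots$, let $\sigma_k:\mathbb R\to\mathbb R^d$ be a Lipschitz function with $a\le|\sigma_k|\le b$ and*

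$$
\sigma_k(x)=H(kx)\qquad\text{for }0\le x\le1 .
$$

*Let $X^k$ solve $dX^k_t=\sigma_k(X^k_t)\cdot dW_t$ with $X^k_0=0$, and let $T_k$ be the first time $X^k$ hits $1$. Then $\inf_kT_k=0$ almost surely.*

**Proof.** Put $T=1\wedge\inf_kT_k$. The $X^k$ are strong solutions, so $T$ is measurable with respect to $\mathcal F_1$, the completed $\sigma$-field generated by $(W_t)_{t\le1}$. We work on the time interval $[0,1]$. Fix $\lambda>0$. Constants $C$ may depend on $\lambda$, but not on $k$.

Let $H_k(x)=H(kx)$ on $[0,1]$ and $H_k(x)=H(0)$ elsewhere. This function is smooth, and $|H_k^{(j)}|\le Ck^j$ for $j=0,1,2$. Define

$$
u_k=-\frac{\lambda}{2k^2}\,|\sigma_k|^2H_k'',\qquad U^k_t=\int_0^tu_k(X^k_s)\,ds,
$$

$$
Z_k=\exp\Big(\int_0^1u_k(X^k_s)\cdot dW_s-\frac12\int_0^1|u_k(X_s^k)|^2\,ds\Big).
$$

Since $|u_k|\le C$, we have $\mathbf EZ_k=1$ and $\mathbf EZ_k^2\le\exp(\sup|u_k|^2)\le C$. By Girsanov's theorem, $B^k=W-U^k$ is a Brownian motion under the probability measure $d\mathbf Q_k=Z_k\,d\mathbf P$.

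**Step 1: the change of measure disappears in the limit.** We claim that

$$
\lim_{k\to\infty}\mathbf E[Z_k\xi]=\mathbf E\xi\qquad\text{for every }\xi\in L^2(\mathcal F_1,\mathbf P). \tag{2}
$$

Itô's formula for $H_k(X^k_t)$ gives

$$
U^k_t=\frac{\lambda}{k^2}\Big(H_k(0)-H_k(X^k_t)+\int_0^tH_k'(X^k_s)\,dX^k_s\Big). \tag{3}
$$

By the Itô isometry, $\|U^k_t\|_2\le C/k$ for $t\le1$, where $\|\cdot\|_2$ is the norm of $L^2(\mathbf P)$.

Suppose first that $\xi=f(W_{t_1},\dots,W_{t_p})$, with $f$ bounded and Lipschitz. Then $\mathbf E\xi=\mathbf E[Z_kf(B^k_{t_1},\dots,B^k_{t_p})]$, so Cauchy–Schwarz gives

$$
\big|\mathbf E[Z_k\xi]-\mathbf E\xi\big|\le \operatorname{Lip}(f)\,\|Z_k\|_2\sum_{i=1}^p\|U^k_{t_i}\|_2\longrightarrow0 .
$$

Such $\xi$ are dense in $L^2(\mathcal F_1,\mathbf P)$, and the norms $\|Z_k\|_2$ are bounded. This proves (2).

**Step 2: under $\mathbf Q_k$, the solution $X^k$ crosses quickly.** Substituting $W=B^k+U^k$ gives

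$$
dX^k_t=\sigma_k(X^k_t)\cdot dB^k_t+\tfrac12|\sigma_k(X_t^k)|^2g_k(X^k_t)\,dt,
$$

where $g_k$ is the continuous function

$$
g_k(x)=-\lambda\,(H\cdot H'')(kx)\,\mathbf 1_{[0,1]}(x).
$$

Integration by parts shows that the periodic function $-H\cdot H''$ has mean $m=\int_0^1|H'|^2>0$. Hence, with $x^+=\max(x,0)$,

$$
G_k(x):=\int_0^xg_k(r)\,dr\ \longrightarrow\ \lambda m\,x^+\qquad\text{uniformly on }(-\infty,1]. \tag{4}
$$

Define

$$
\psi_k(x)=\int_{-\infty}^xe^{\,r-x+G_k(r)-G_k(x)}\,dr,\qquad F_k(x)=\exp\int_0^x\psi_k(r)\,dr .
$$

Then $\psi_k>0$ and $\psi_k'+g_k\psi_k=1-\psi_k$. So $F_k$ is positive, increasing and $C^2$, with $F_k(0)=1$ and

$$
F_k''+g_kF_k'=(1-\psi_k+\psi_k^2)\,F_k\ge\tfrac34F_k .
$$

Put $c=3a^2/8$. By Itô's formula, $e^{-ct}F_k(X^k_t)$ is a local submartingale under $\mathbf Q_k$. Up to time $T_k\wedge1$ it lies between $0$ and $F_k(1)$. Optional stopping and the inequality $T\le T_k\wedge1$ give

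$$
1\le F_k(1)\,\mathbf E\big[Z_ke^{-c(T_k\wedge1)}\big]\le F_k(1)\,\mathbf E\big[Z_ke^{-cT}\big]. \tag{5}
$$

By (4), and splitting the inner integral at $r=0$,

$$
\lim_{k\to\infty}\log F_k(1)=\int_0^1\!\!\int_{-\infty}^xe^{\,r-x-\lambda m(x-r^+)}\,dr\,dx
\le\int_0^1\Big(e^{-\lambda mx}+\frac1{\lambda m}\Big)dx\le\frac2{\lambda m}.
$$

**Conclusion.** Let $k\to\infty$ in (5), and apply (2) with $\xi=e^{-cT}$. We obtain

$$
\mathbf Ee^{-cT}\ge e^{-2/(\lambda m)} .
$$

Neither $c$ nor $T$ depends on $\lambda$. Letting $\lambda\to\infty$ gives $\mathbf Ee^{-cT}=1$, so $T=0$ almost surely. $\square$

## 3. Proof of the theorem

Choose a smooth $1$-periodic function $h$ from $\mathbb R$ onto $[0,1]$ that vanishes near the integers. Then $H=\gamma\circ h$ satisfies the assumptions of Section 2.

For a word $w=(k_1,\dots,k_n)$ of positive integers, with $n\ge0$, define

$$
\sigma_w(x)=\begin{cases}H(k_jx),&x\in[j-1,j],\quad 1\le j\le n,\\ H(x),&\text{otherwise.}\end{cases}
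$$

This function is Lipschitz, and $\min|H|\le|\sigma_w|\le\max|H|$. Let $X^w$ solve $dX^w_t=\sigma_w(X^w_t)\cdot dW_t$ with $X^w_0=0$, and let $T_w$ be the first time $X^w$ hits $n$. This time is almost surely finite, because $X^w$ is a continuous martingale whose quadratic variation tends to infinity.

**Choosing finitely many frequencies at each level.** Write $wk$ for the word $w$ followed by the letter $k$. Since $\sigma_{wk}=\sigma_w$ on $(-\infty,n]$, pathwise uniqueness gives $X^{wk}=X^w$ up to time $T_w$.

The processes $X^{wk}_{T_w+t}-n$, for $k\ge1$, therefore all start at $0$. They are driven by the same Brownian motion $W_{T_w+t}-W_{T_w}$, and their coefficients $\sigma_{wk}(n+x)$ equal $H(kx)$ for $x\in[0,1]$. The lemma gives

$$
\inf_kT_{wk}=T_w\qquad\text{almost surely.} \tag{6}
$$

We choose positive integers $N_1,N_2,\dots$ recursively. Write

$$
A_n=\{(k_1,\dots,k_n):1\le k_j\le N_j\text{ for all }j\},\qquad S_n=\min_{w\in A_n}T_w .
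$$

Here $A_0$ consists of the empty word, and $S_0=0$. Suppose $N_1,\dots,N_n$ are fixed. By (6), $S_{n+1}$ decreases to $S_n$ almost surely as $N_{n+1}\to\infty$. Choose any $N_{n+1}$ large enough that

$$
\mathbf P\big(S_{n+1}>S_n+2^{-n}\big)\le2^{-n}.
$$

By the Borel–Cantelli lemma, $S:=\sup_nS_n<\infty$ almost surely.

**Putting all the words into one coefficient.** Start with $I_\emptyset=[0,1]$. For each $w\in A_n$, choose disjoint closed intervals $I_{w1},\dots,I_{wN_{n+1}}\subset I_w$ of positive length. For each $n$, choose smooth functions $\chi_w:\mathbb R\to[0,1]$, $w\in A_n$, with disjoint supports and with $\chi_w=1$ on $I_w$.

Set $\theta(x,y)=h(x)$ for $x\le0$, and

$$
\theta(x,y)=\sum_{w=(k_1,\dots,k_n)\in A_n}\chi_w(y)\,h(k_nx)\qquad\text{for }x\in[n-1,n],\ n\ge1 .
$$

Each piece is smooth, takes values in $[0,1]$, and vanishes near the lines where the pieces meet. Thus $\sigma=\gamma\circ\theta$ is smooth and takes values in $\gamma([0,1])$.

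For each $w\in A_n$, fix a point $y_w\in I_w$. It lies in the interval of every prefix of $w$, so

$$
\sigma(x,y_w)=\sigma_w(x)\qquad\text{for all }x\le n. \tag{7}
$$

**Explosion.** By (7) and pathwise uniqueness, the solution of (1) started at $(0,y_w)$ reaches $(n,y_w)$ at time $T_w$. Almost surely this holds for all of the countably many words in $\bigcup_nA_n$. For every $n$, some $w\in A_n$ has $T_w=S_n\le S$. Hence, almost surely,

$$
\sup_w\ \sup_{t\le S}|\phi_t(0,y_w)|=\infty .
$$

If $\tau(0,y)>S$ held for all $y\in[0,1]$, then $(t,y)\mapsto\phi_t(0,y)$ would be continuous, and hence bounded, on the compact set $[0,S]\times[0,1]$. So almost surely there is a $y\in[0,1]$ with $\tau(0,y)\le S<\infty$. $\square$

**Remark.** The proof also applies to the exact coefficients of [7]. The proof of the lemma works unchanged when $k$ ranges over any infinite set of positive integers, and the explosion argument needs only property (7) of the bounded smooth function $\sigma$. The coefficients of [7] satisfy (7), with $H$ as in Section 2 and with the letters at each level drawn from a sufficiently long initial segment of a fixed sequence $(a_i)$. Their hypothesis $a_{i+1}/a_i\to\infty$ can therefore be weakened to $a_i\to\infty$. As in [7], the numbers $N_n$ are not made explicit.

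## References

1. A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
2. D. Chemnitz, M. Engel and M. Scheutzow, Stochastic flows with strong shear – Part I: Strong completeness and set attractors, arXiv:2610.06321, 2026.
3. K. D. Elworthy, Stochastic dynamical systems and their flows, in *Stochastic Analysis*, Academic Press, 1978, 79–95.
4. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
5. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
6. M. Leimbach and M. Scheutzow, Blow-up of a stable stochastic differential equation, *J. Dynam. Differential Equations* 29 (2017), 345–353.
7. X.-M. Li and M. Scheutzow, Lack of strong completeness for stochastic flows, *Ann. Probab.* 39 (2011), 1407–1421. Statement numbers refer to the 2009 preprint, arXiv:0908.1839.
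8. X.-M. Li and K. Ying, Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives, arXiv:2502.08799, to appear in *Ann. Probab.*
9. A. Rényi, On mixing sequences of sets, *Acta Math. Acad. Sci. Hungar.* 9 (1958), 215–228.
10. H. J. Sussmann, Limits of the Wong–Zakai type with a modified drift term, in *Stochastic Analysis: Liber Amicorum for Moshe Zakai*, Academic Press, 1991, 475–493.
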